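\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{The Gorenstein Hecke algebras of weight at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we find all the Gorenstein Hecke algebras for $\Gamma_0(N)$, in
every level and every weight $k\ge8$. There are only twenty-one of them.

Let $k\ge2$ be even, and let $S_k(N)$ be the group of cusp forms of weight~$k$
on $\Gamma_0(N)$ whose $q$-expansions have integer coefficients. Write
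$\T_k(N)$ for the ring of endomorphisms of $S_k(N)$ generated by the $T_\ell$
for $\ell\nmid N$ and the $U_\ell$ for $\ell\mid N$. The pairing
$(T,f)\mapsto a_1(Tf)$ identifies $S_k(N)$ with $\Hom(\T_k(N),\Z)$. So the
\emph{type} of $\T_k(N)$ at a maximal ideal $\m$ is
\[
\dim_{\T_k(N)/\m}\ S_k(N)/\m S_k(N),
\]
and $\T_k(N)$ is Gorenstein at $\m$ exactly when this number is~$1$. We call
$\T_k(N)$ Gorenstein if this holds at every~$\m$, Eisenstein or not.

The Gorenstein property is a consequence of mod~$p$ multiplicity one, and it was
an ingredient in the work of Wiles~\cite{Wiles}. Mazur~\cite{Mazur} established
it in weight~$2$ and prime level, except at ordinary non-Eisenstein ideals
above~$2$. Further positive results, at non-Eisenstein ideals of residue
characteristic~$p$ and in weights at most~$p$, are due to Gross~\cite{Gross},
Edixhoven~\cite{Edix}, Faltings and Jordan~\cite{FJ}, and Buzzard~\cite{Buz}.

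Kilford~\cite{Kil} discovered that $\T_2(431)$, $\T_2(503)$ and $\T_2(2089)$ are
not Gorenstein, and posed the problem of deciding which Hecke algebras are,
without computing them. His examples come from Galois representations which are
scalar at~$p$. This source of failure was studied further by
Wiese~\cite{Wiese}, Kilford and Wiese~\cite{KW}, and Calegari and
Geraghty~\cite{CG}. Wake and Wang-Erickson~\cite{WWE} give examples at
Eisenstein ideals. In all of these the failure depends on a special arithmetic
condition. In large weight, Jochnowitz~\cite{Joch} bounded the tangent spaces of
mod~$p$ Hecke algebras from below, and Calegari and Emerton~\cite{CE} showed
that the Hecke algebra has large index in its normalisation. Neither property
decides whether a ring is Gorenstein.

Our main theorem solves the classification problem in all weights $k\ge8$. No
arithmetic condition survives in the answer.

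\begin{thm}\label{main}
Let $k\ge8$ be even, let $N\ge1$, and suppose that $S_k(N)\neq0$. The following
are equivalent.
\begin{enumerate}
\item $\T_k(N)$ is Gorenstein.
\item $\T_k(N)$ is Gorenstein at every maximal ideal above~$2$.
\item $\T_k(N)$ is a local complete intersection.
\item The pair $(k,N)$ appears in the table
\[
\begin{array}{c|l}
N&k\\\hline
1&12,\ 16,\ 18,\ 20,\ 22,\ 24,\ 26,\ 28,\ 30,\ 32,\ 34,\ 38\\
2&8,\ 10,\ 12,\ 14\\
3&8,\ 10\\
4&8\\
7&8,\ 10.
\end{array}
\]
\end{enumerate}
\end{thm}

The first four rows are the cases where $\T_k(N)$ has rank at most~$2$, and any
such ring is Gorenstein. So $\T_8(7)$ and $\T_{10}(7)$, of ranks $3$ and~$5$,
are the only algebras in this range which are Gorenstein for a non-trivial
reason.

A finite flat local $\Z_2$-algebra is Gorenstein if some non-zero finite free
module over it is isomorphic to its $\Z_2$-dual. Outside the table, therefore,
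no Hecke-stable lattice in $2$-adic parabolic cohomology is both free and
self-dual as a Hecke module. The failure also grows with the weight, uniformly
in the level.

\begin{thm}\label{growth}
There is an absolute constant $c_0$ such that, for all even $k\ge16$ and all
$N\ge1$, the algebra $\T_k(N)$ has a maximal ideal above~$2$ of type at least
$\frac14\log_2k-c_0$.
\end{thm}

We do not obtain a full classification in weights $2$, $4$ and~$6$, and we do
not address Kilford's question about infinitely many prime levels in weight~$2$.
We do settle weight~$6$ for even~$N$, where only $N=2$ and $N=4$ escape. In
weight~$2$ we settle almost all levels which are not squarefree.

\begin{thm}\label{two}
Let $p$ be a prime and let $N=p^2N_0$, where $p$ may divide~$N_0$. If $X_0(N_0)$
has positive genus, then $\T_2(N)$ is not Gorenstein at some maximal ideal
containing $p$ and~$U_p$.
\end{thm}

Thus if $\T_2(N)$ is Gorenstein and $p^2\mid N$, then $N/p^2$ is one of
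$1,\dots,10$, $12$, $13$, $16$, $18$, $25$. Failures of multiplicity one at
levels which are not squarefree were found by Mazur and Ribet~\cite{MR} and by
Agashe, Ribet and Stein~\cite{ARS}. That is a weaker conclusion:
Hamidi~\cite{Ham} has an example where multiplicity one fails although the local
Hecke algebra is Gorenstein.

Here is the idea of the proof of Theorem~\ref{main}. Let $M$ be the odd part
of~$N$. Modulo~$2$, a cusp form is a differential on $X_0(M)$ with poles at the
supersingular points. Taking residues against a function defined near those
points gives a linear form on cusp forms. Now the $j$-invariant vanishes to
order~$12$ on the deformation space of the supersingular curve, and an isogeny
of odd degree changes it only in order~$18$. This lets us build functions which
are approximate Hecke eigenfunctions, with an error too small for forms of
weight~$k$ to detect. Each of them forces an extra generator of $S_k(N)$.

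The description of mod~$p$ forms by their leading terms at supersingular points
is due to Serre~\cite{Serre}, and the use of the weight filtration to study the
structure of Hecke algebras goes back to~\cite{Joch}. Approximate invariants of
the kind we use are familiar in homotopy theory, where they give the divided
$\beta$-family. See Shimomura~\cite{Shim} for the prime~$2$, and
Behrens~\cite{Beh} for an interpretation by modular forms when $p\ge5$.

\section{The supersingular points of $X_0(M)$}\label{ss}

Let $\F$ be an algebraic closure of $\F_2$ and let $W$ be its ring of Witt
vectors. Put
\[
L_k(N)=S_k(N)\otimes\F\subset q\F[\![q]\!].
\]
The Hecke operator at~$2$ acts on this space as
$U:\sum a_nq^n\mapsto\sum a_{2n}q^n$. For an odd prime~$\ell$ we write $T_\ell$
for the operator at~$\ell$, even if $\ell\mid N$.

A \emph{system} is a family $\lambda=(\lambda_\ell)$ of elements of $\F$,
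indexed by the odd primes. It \emph{occurs} in a finite-dimensional space with
commuting operators $T_\ell$ if it is the system of eigenvalues of a
Jordan--H\"older factor. It is then carried by an eigenvector in the space, and
by one in the dual. A \emph{$\lambda$-functional} on $L=L_k(N)$ is a linear form
$\psi$ with $\psi\circ U=0$ and $\psi\circ T_\ell=\lambda_\ell\psi$ for all
odd~$\ell$. If $L$ has $t$ independent $\lambda$-functionals for one~$\lambda$,
then $\T_k(N)$ has type at least~$t$ at some maximal ideal above~$2$.

Until the end of Section~\ref{even}, $M>1$ is odd and $X=X_0(M)_\F$. We use
standard facts about modular curves from \cite{DR}, \cite{Katz} and~\cite{KM}.

\subsection*{Local functions}

The only supersingular elliptic curve over $\F$ is $E_0:y^2+y=x^3$, and
$\Aut(E_0)/\pm1\cong A_4$. The supersingular points $s$ of $X$ are the orbits of
this group on the cyclic subgroups $C\subset E_0$ of order~$M$. Let $e_s$ be the
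order of a stabiliser in~$A_4$. The quaternion group $Q_8\subset\Aut(E_0)$
preserves no such~$C$, because $-1$ is a commutator in it. Hence
$e_s\in\{1,2,3\}$. Let $n_e$ be the number of $s$ with $e_s=e$.

Let $g$, $c$, $\nu_2$, $\nu_3$ be the genus and the numbers of cusps and
elliptic points of $\Gamma_0(M)$. Automorphisms of $E_0$ of order $4$ and~$3$
preserve $\nu_2$ and $\nu_3$ subgroups~$C$ respectively. So $\nu_2=2n_2$ and
$\nu_3=n_3$. The index of $\Gamma_0(M)$ is $12n_1+6n_2+4n_3$, and the genus
formula becomes
\begin{equation}\label{genus}
g-1=n_1-c/2.
\end{equation}
In particular $n_1=0$ exactly when $g=0$ and $c=2$, that is, when
$M\in\{3,5,7,13\}$. We have $n_2=1$ for $M=5,13$. For $M=3,7$ every $e_s$ is~$3$.

The universal deformation of $E_0$ in characteristic~$2$ is
\[
E_u:\ y^2+uxy+y=x^3\quad\text{over }\F[\![u]\!],\qquad j(u)=\frac{u^{12}}{1+u^3}.
\]
Its Hasse invariant is~$u$. An isogeny $\alpha:E_0\to E_0$ of odd degree lifts
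to an isogeny $E_u\to E_{u_\alpha}$ for a unique series
$u_\alpha=\chi(\alpha)u+\cdots$. \'Etale isogenies respect the Hasse invariant,
so $\chi(\alpha)^{-1}$ is the scalar by which $\alpha$ acts on the invariant
differentials of~$E_0$. Put $\gamma=u^4(1+u^3)^{-1/3}$, a cube root of~$j$.

\begin{lem}\label{velu}
For $\alpha$ of odd degree we have $\chi(\alpha)^3=1$ and
\[
\gamma(u_\alpha)=\chi(\alpha)\gamma(u)\bigl(1+O(u^6)\bigr).
\]
If $\alpha$ is an automorphism there is no error term.
\end{lem}

\begin{proof}
Let $D$ be the kernel of the lifted isogeny. Put $w=\sum(1+ux(P))$, summed over
$P\in(D\setminus0)/\pm1$; this lies in $\F[\![u]\!]$. In characteristic~$2$,
V\'elu's formulae~\cite{Velu} give the equation
\[
y^2+uxy+y=x^3+uwx+(1+u^3)w
\]
for $E_u/D$. Here $c_4=u^4$, and the discriminant is $1+u^3+u^6(w^2+u^3w)$. So
$j(u_\alpha)=j(u)(1+O(u^6))$, with no error term if $D=0$. The leading
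coefficients give $\chi(\alpha)^{12}=1$, hence $\chi(\alpha)^3=1$. Now take cube
roots.
\end{proof}

Let $R=\prod_s\widehat{\mathcal O}_{X,s}$. An element of $R$ is a family
$h=(h_C)$ of series in $\F[\![u]\!]$ with $h_C(u)=h_{\alpha C}(u_\alpha)$ for
all $\alpha\in\Aut(E_0)$. Let $R^a$ be the ideal where every $h_C$ is divisible
by~$u^a$. A uniformiser at $s$ has order $e_s$ in~$u$.

For an odd prime $\ell$, let $\pi,\pi':X_0(M\ell)_\F\to X$ send $(E,C')$ to
$(E,\ell C')$ and to $(E/C'[\ell],C'/C'[\ell])$. The operator
$T_\ell^*=\pi_*\pi'^*$ acts on $R$ by
\begin{equation}\label{hecke}
(T_\ell^*h)_C(u)=\sum_{C':\ \ell C'=C}h_{\alpha C'}(u_\alpha),
\end{equation}
where in each term $\alpha:E_0\to E_0$ is an isogeny with kernel $C'[\ell]$.
These operators commute and preserve each~$R^a$. They also commute with the
$\F$-linear pull-back $\Phi$ by the Frobenius morphism of $X$ over~$\F_2$. The
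map $\Phi$ doubles orders of vanishing.

Let $\A_a$ be the space of $\F$-valued functions $\varphi$ of $C$ such that
$\varphi(C)=\chi(\alpha)^a\varphi(\alpha C)$ for $\alpha\in\Aut(E_0)$, with
operators
\[
(T_\ell^*\varphi)(C)=\sum_{C':\ \ell C'=C}\chi(\alpha)^a\varphi(\alpha C').
\]
It depends only on $a$ modulo~$3$. The coefficient of $u^a$ embeds $R^a/R^{a+1}$
equivariantly in~$\A_a$, as the functions supported on the points with
$e_s\mid a$. This is all of $\A_a$ if $a$ is even or if $n_2=0$.

The map $\Phi$ gives injections $\A_2\to\A_4=\A_1$ and $\A_4\to\A_8=\A_2$, so
the same systems occur in $\A_1$ and~$\A_2$. Call this set~$\Lambda_1$. It is
empty only for $M=3,7$. Let $\Lambda_0$ be the set of systems occurring
in~$\A_0$. It contains the system $\eps$ of the constant function, which has
$\eps_\ell=0$ for $\ell\nmid M$ and $\eps_\ell=1$ for $\ell\mid M$. Put
$\Lambda(a)=\Lambda_0$ if $3\mid a$, and $\Lambda(a)=\Lambda_1$ otherwise.

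\begin{lem}\label{elliptic}
Suppose that $n_2>0$. For every~$a$, the functions vanishing at the points with
$e_s=2$ form a stable subspace $\A_a^0\subset\A_a$, and $\eps$ occurs in
$\A_a/\A_a^0$. In particular $\eps\in\Lambda_0\cap\Lambda_1$.
\end{lem}

\begin{proof}
Fix $\iota\in\Aut(E_0)$ of order~$4$. It acts trivially on differentials, so
$\chi(\alpha)=1$ for all $\alpha\in\Z[\iota]$ of odd degree. The normaliser of
$\langle\iota\rangle$ is~$Q_8$, on which $\chi$ is trivial. So restriction
identifies $\A_a/\A_a^0$ with the $Q_8$-invariant functions on the set of
$\iota$-stable~$C$.

For such a~$C$, the terms $C'$ and $\iota C'$ in $(T_\ell^*\varphi)(C)$ are
equal, so they cancel unless $\iota C'=C'$. In that case $C'[\ell]$ is the
kernel of some $\alpha\in\Z[\iota]$. Then $\chi(\alpha)=1$, and $\alpha C'$ is
again $\iota$-stable. Hence $T_\ell^*$ descends to the quotient, by a formula
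which does not involve~$a$. The constant function there has system~$\eps$.
\end{proof}

We say that $\lambda$ \emph{admits} $(a,n)$ if there is an
$h\in R^a\setminus R^{a+1}$ such that
\[
T_\ell^*h\equiv\lambda_\ell h\pmod{R^{a+n}}\quad\text{for all odd }\ell.
\]
Applying~$\Phi$, we see that $\lambda$ then admits $(2a,2n)$.

\begin{lem}\label{admit}
Let $a>0$.
\begin{enumerate}
\item[(i)] If $2^r\mid a$ with $r\ge2$, then every $\lambda\in\Lambda(a)$ admits
$(a,3\cdot2^{r-1})$.
\item[(ii)] Let $M=3$ or $7$. Then $\Lambda_0=\{\eps\}$. The system $\eps$
admits $(a,6)$ if $a\equiv6,9\pmod{12}$, and it admits $(a,12)$ if $12\mid a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By using $\Phi$ we may assume that $r=2$. Take an eigenvector
$\varphi\in\A_a$ with system~$\lambda$, and put $h_C=\varphi(C)\gamma^{a/4}$.
Since $\chi^{a/4}=\chi^a$, Lemma~\ref{velu} and~\eqref{hecke} show that $h\in R$
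and that $T_\ell^*h\equiv\lambda_\ell h$ modulo~$R^{a+6}$.

(ii) For $M=3$ the space $\A_0$ is a line. For $M=7$, the classical formula for
$j$ in terms of $t=\eta(7z)^4/\eta(z)^4$ reduces to $j=(1+t+t^2)^4/t$. So there
are two supersingular points, and Frobenius interchanges them. An operator on
$\A_0=\F^2$ which commutes with this interchange has only one eigenvalue. Thus
$\Lambda_0=\{\eps\}$ in both cases.

If $3\mid a$ then $R^{a+1}=R^{a+3}$, so $\eps$ admits $(a,3)$. Applying $\Phi$
once or twice deals with $a\equiv6,0\pmod{12}$.

For the remaining class, recall that $X$ has genus~$0$. Let $B$ be a function
with divisor $(0)-(s)$ if $M=3$, and with divisor $(0)+(\infty)-(s_1)-(s_2)$ if
$M=7$. The operator $T_\ell^*$ preserves the bound on the poles. It also
preserves the vanishing conditions, because $\pi'\pi^{-1}$ carries cusps to
cusps and the cusp~$0$ to itself. So $B$ is an exact eigenfunction. Its leading
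coefficient lies in $\A_{-3}=\A_0$, so its system is~$\eps$. By
Lemma~\ref{velu}, the function $Bj^m$ shows that $\eps$ admits $(12m-3,6)$ for
all $m\ge1$.
\end{proof}

\subsection*{Differentials}

For $a\ge0$, let $\Omega_a$ be the space of differentials on $X$ with a pole of
order at most $\lfloor a/e_s\rfloor+1$ at each supersingular point~$s$, and no
other poles. We identify the differential $f\,dq/q$ with the series
$f\in q\F[\![q]\!]$. Then $T_\ell$ acts as $\pi'_*\pi^*$, and $U$ is the
$\F$-linear version of the Cartier operator. Under the pairing
\[
\langle f,h\rangle=\sum_s\Res_s\bigl(hf\,dq/q\bigr),\qquad h\in R,
\]
their adjoints are $T_\ell^*$ and~$\Phi$. The bound on the poles in $\Omega_a$
says exactly that $f$ is orthogonal to~$R^{a+1}$. Hence
\[
T_\ell\Omega_a\subset\Omega_a,\qquad U\Omega_a\subset\Omega_{\lfloor a/2\rfloor}.
\]
By Riemann--Roch,
\begin{equation}\label{dim}
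\dim\Omega_a=g-1+\sum_s\bigl(\lfloor a/e_s\rfloor+1\bigr).
\end{equation}
It follows that $\Omega_a/\Omega_{a-1}$ is dual to $R^a/R^{a+1}$ for $a\ge1$. So
the systems occurring in $\Omega_a/\Omega_{a-1}$ lie in $\Lambda(a)$, and all of
$\Lambda(a)$ occurs if $a$ is even or $n_2=0$.

\begin{lem}\label{crit}
Let $L=L_k(N)$, where $N$ has odd part~$M$. Suppose that
$\Omega_a\subset L\subset\Omega_J$ with $a\ge1$, that $\lambda$ admits $(a,n)$,
and that
\[
J<a+n,\qquad J<2a.
\]
Then $L$ has a $\lambda$-functional which vanishes on $\Omega_{a-1}$ but not
on~$\Omega_a$. If moreover $\lambda$ occurs in $L/\Omega_a$, then $\T_k(N)$ is
not Gorenstein at some maximal ideal above~$2$.
\end{lem}

\begin{proof}
Take $h$ as in the definition, and put $\psi(f)=\langle f,h\rangle$. This
vanishes on $\Omega_{a-1}$ but not on~$\Omega_a$. We have
$\psi\circ T_\ell=\lambda_\ell\psi$ because $L$ is orthogonal to~$R^{a+n}$. We
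have $\psi\circ U=0$ because $UL\subset\Omega_{a-1}$. If $\lambda$ occurs in
$L/\Omega_a$, an eigenvector in the dual of this quotient is a second
$\lambda$-functional. It vanishes on~$\Omega_a$, so it is independent of~$\psi$.
\end{proof}

\begin{lem}\label{small}
Let $L=L_k(N)$, where $N$ has odd part $M=3$ or~$7$. Suppose that
$\Omega_{b-3}\subsetneq L\subset\Omega_b$, where $3\mid b$ and $b\ge9$. Then
$\T_k(N)$ is not Gorenstein at some maximal ideal above~$2$.
\end{lem}

\begin{proof}
Apply Lemmas \ref{admit}(ii) and~\ref{crit} with $\lambda=\eps$ and $J=b$. Take
$(a,n)=(b-6,12)$ if $b\equiv6\pmod{12}$, and $(a,n)=(b-3,6)$ otherwise.
\end{proof}

To compare $L_k(N)$ with the spaces $\Omega_a$ we use a fine moduli space. Let
$Y$ be the compactified moduli scheme over $W$ of elliptic curves with a basis
of their $3M$-torsion, and let $\partial$ be its cuspidal divisor. Let $G$ be
the group of matrices in $\GL_2(\Z/3M\Z)$ which are upper triangular modulo~$M$,
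taken modulo~$\pm1$. It permutes the components of $Y$ transitively, and
$Y_\F/G=X$. The quotient map is tame at the cusps, has ramification index $e_s$
over~$s$, and is \'etale elsewhere.

The Hasse invariant has $q$-expansion~$1$ and has simple zeros on the
supersingular divisor $\Sigma\subset Y_\F$. Dividing by its powers, we regard
forms of any weight on $Y_\F$ as functions. By the Kodaira--Spencer isomorphism,
$dq/q$ is a $G$-invariant differential with divisor $2\Sigma-\partial$. So
$f\mapsto f\,dq/q$ identifies the cusp forms of weight $w$ on $Y_\F$ with
$H^0(Y_\F,\Omega^1((w-2)\Sigma))$. Also $H^1(Y_\F,\omega^w(-\partial))=0$ for
$w\ge3$.

\begin{lem}\label{trace}
\begin{enumerate}
\item[(i)] A $G$-invariant cusp form of weight $w$ on $Y_\F$ gives a
differential on $X$ with poles of order at most $w-2$, $\lfloor w/2\rfloor$,
$\lfloor w/3\rfloor$ at the points with $e_s=1,2,3$ respectively, and no other
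poles. If $w\ge3$ is odd, it lies in~$\Omega_{w-3}$.
\item[(ii)] For $w\ge3$, summation over $G$ maps the cusp forms of weight $w$ on
$Y_\F$ onto~$\Omega_{w-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On~$X$, the differential $dq/q$ has simple poles at the cusps. It has
order~$2$ where $e_s=1$, order~$0$ where $e_s=3$, and order at most~$0$ where
$e_s=2$. It has no other zeros or poles. Its degree is $2n_1-c$
by~\eqref{genus}, so it has order exactly~$0$ where $e_s=2$. The form itself
vanishes at the cusps and has a pole of order at most $\lfloor w/e_s\rfloor$
at~$s$. This gives the stated bounds.

(ii) The trace of such a differential is orthogonal to~$R^{w-2}$, so it lies
in~$\Omega_{w-3}$. Let $K$ be the total ring of fractions of~$R$. By Serre
duality, the dual of $\Omega_{w-3}$ is the quotient of $K$ by $R^{w-2}$ and by
the functions regular away from the supersingular points. There is a similar
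description on~$Y_\F$, and we must show that pull-back is injective on these
quotients.

Suppose that $x\in K$ pulls back to $f+r$, where $f$ is regular off $\Sigma$ and
$r$ vanishes to order $w-2$ along~$\Sigma$. For $\sigma\in G$, the function
$\sigma f-f=r-\sigma r$ is regular everywhere and vanishes on~$\Sigma$. Since
$\Sigma$ meets every component, it is zero. So $f$ and $r$ descend to~$X$, and
the class of $x$ is zero.
\end{proof}

\section{$\T_k(M)$}\label{odd}

\begin{thm}\label{thmodd}
Let $M>1$ be odd and let $k\ge8$ be even. If $M=3$ or~$7$, assume that $k\ge12$.
Then $\T_k(M)$ is not Gorenstein at some maximal ideal above~$2$.
\end{thm}

Put $L=L_k(M)$. By the $q$-expansion principle, $S_k(M)\otimes W$ is the module
of $G$-invariant cusp forms of weight $k$ on~$Y$. Every cusp form of weight $k$
on $Y_\F$ lifts to~$Y$, because $H^1$ vanishes. Summing a lift over $G$ and
using Lemma~\ref{trace}, we get
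\begin{equation}\label{sand1}
\Omega_{k-3}\subset L\subset\Omega_{k-2}.
\end{equation}
By Lemma~\ref{trace}(i), an element of $L$ can exceed the bounds defining
$\Omega_{k-3}$ only at points with $e_s=2$. So $L/\Omega_{k-3}$ lies in the dual
of $\A_{k-2}/\A^0_{k-2}$.

The dimension formula \cite[Theorem~3.5.1]{DS} and~\eqref{genus} give
\[
\dim L=g-1+(k-2)n_1+2\lfloor k/4\rfloor n_2+\lfloor k/3\rfloor n_3.
\]
Comparing with~\eqref{dim}, we find that $L/\Omega_{k-3}$ has dimension $n_2$ if
$4\mid k$, and is zero otherwise. In the first case it is the whole dual of
$\A_{k-2}/\A^0_{k-2}$.

We now apply Lemma~\ref{crit}. In the first two cases below we take $n=6$,
which Lemma~\ref{admit}(i) allows whenever $4\mid a$ and $\lambda\in\Lambda(a)$.

\medskip
\emph{Suppose that $n_2>0$.} Take $\lambda=\eps$ and use Lemma~\ref{elliptic}.
If $4\mid k$, take $a=k-4$ and $J=k-2$; then $\eps$ occurs in $L/\Omega_{k-3}$.
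If $k\equiv2\pmod4$, take $a=k-6$ and $J=k-3$; then $\eps$ occurs in
$\Omega_{k-4}/\Omega_{k-5}$. The inequalities of Lemma~\ref{crit} hold because
$k\ge8$.

\medskip
\emph{Suppose that $n_2=0$ and $n_1>0$.} Now $L=\Omega_{k-3}$, and we take
$J=k-3$. The systems occurring in $\Omega_b/\Omega_{b-1}$ are those of
$\Lambda(b)$, and this set is never empty.

If $k\ne8,12$, let $a$ be whichever of $k-6$ and $k-8$ is divisible by~$4$. Then
$a+3\le J<\min(a+6,2a)$. Any $\lambda\in\Lambda(a)$ will do, since it occurs in
$\Omega_{a+3}/\Omega_{a+2}$. If $k=8$, take $a=4$ and any $\lambda\in\Lambda_1$;
it occurs in $\Omega_5/\Omega_4$.

If $k=12$, take $\lambda=\eps$, which occurs in $\Omega_9/\Omega_8$. If
$\eps\in\Lambda_1$ we take $a=8$. If not, then $\eps$ does not occur in
$R^4/R^6$, so an $\eps$-eigenvector in $R^3/R^4$ lifts to one in $R^3/R^6$. Thus
$\eps$ admits $(3,3)$, hence also $(6,6)$, and we take $a=6$.

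\medskip
\emph{Suppose that $n_1=n_2=0$.} Then $M=3$ or~$7$, and $L=\Omega_b$ with
$b=3\lfloor k/3\rfloor-3\ge9$. Lemma~\ref{small} applies. This proves
Theorem~\ref{thmodd}.

\section{$\T_k(2M)$}\label{even}

\begin{thm}\label{thmeven}
Let $M>1$ be odd and let $k\ge6$ be even. Then $\T_k(2M)$ is not Gorenstein at
some maximal ideal above~$2$.
\end{thm}

Put $L=L_k(2M)$. We first show that
\begin{equation}\label{sand2}
\Omega_{3k-7}\subset L\subset\Omega_{3k-4},
\qquad\text{and}\qquad L\subset\Omega_{3k-6}\ \text{ if }M\in\{3,5,7,13\}.
\end{equation}

Let $Y_0$ be the Deligne--Rapoport model obtained by adding a
$\Gamma_0(2)$-structure to~$Y$, and write $\partial$ for its cuspidal divisor as
well. The scheme $Y_0$ is regular. Its special fibre is $Z+Z'$, where $Z$ and
$Z'$ are copies of $Y_\F$ crossing transversally along~$\Sigma$, and $Z$
contains the cusp~$\infty$. The projection to $Y_\F$ is the identity on~$Z$ and
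Frobenius on~$Z'$. So for $i\in\Z$ the line bundle
$\mathcal L_i=\omega^k(-\partial+iZ')$ has restrictions
\[
\mathcal L_i|_Z\cong\omega^{k+i}(-\partial),\qquad
\mathcal L_i|_{Z'}\cong\omega^{2k-i}(-\partial).
\]

Let $f\in S_k(2M)\otimes W$ have non-zero reduction. It is regular and non-zero
at the generic points of~$Z$. Let $i$ be the order of its pole along~$Z'$; by
$G$-invariance this is the same on every component. The restrictions of $f$ to
$Z$ and $Z'$ are non-zero $G$-invariant cusp forms of weights $k+i$ and $2k-i$.
Hence $2k-i\ge1$, so $k+i\le3k-1$. Lemma~\ref{trace}(i) gives
$L\subset\Omega_{3k-4}$.

If $M\in\{3,5,7,13\}$ then $g=0$ and $n_2\le1$. An invariant cusp form of weight
at most~$2$ gives a differential on $X$ with at worst one simple pole, so it is
zero. Hence $2k-i\ge3$, and $L\subset\Omega_{3k-6}$.

For the lower bound take $i=2k-4$. On the special fibre there is an exact
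sequence
\[
0\to\omega^3(-\partial)_{Z'}\to\mathcal L_i\otimes\F\to
\omega^{3k-4}(-\partial)_Z\to0,
\]
and neither outer term has any~$H^1$. So every cusp form of weight $3k-4$ on $Z$
lifts to a section of $\mathcal L_i$ over~$W$. The sum over $G$ of such a lift
lies in $S_k(2M)\otimes W$. Lemma~\ref{trace}(ii) now gives
$\Omega_{3k-7}\subset L$, and \eqref{sand2} is proved.

If $M=3$ or~$7$, then \eqref{sand2} reads
$\Omega_{3k-9}\subset L\subset\Omega_{3k-6}$. Lemma~\ref{small} applies, with
$b=3k-9$ or $b=3k-6$.

For all other~$M$, put $J=3k-4$ and
\[
(a,n)=\begin{cases}
(3k-8,\ 6)&\text{if }k\equiv0\pmod4,\\
(3k-10,\ 12)&\text{if }k\equiv6\pmod8,\\
(3k-14,\ 12)&\text{if }k\equiv2\pmod8.
\end{cases}
\]
Then $a$ is prime to~$3$. It is divisible by~$4$ in the first case and by~$8$ in
the others. So every $\lambda\in\Lambda_1$ admits $(a,n)$. Also
$J<\min(a+n,2a)$, because $k\ge6$. By Lemma~\ref{crit} it remains to find a
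$\lambda\in\Lambda_1$ which occurs in $L/\Omega_a$.

If $n_1>0$, take any system in the non-zero space
$\Omega_{3k-7}/\Omega_{3k-8}$. If $M=5$ or~$13$, take $\lambda=\eps$, using
Lemma~\ref{elliptic}. When $k\equiv2\pmod4$, it occurs in
$\Omega_{3k-8}/\Omega_{3k-9}$. When $4\mid k$, we have
\[
\dim L_k(10)=3k/2-3,\qquad\dim L_k(26)=7k/2-5.
\]
By \eqref{dim} and~\eqref{sand2} this forces $L=\Omega_{3k-6}$, and $\eps$ occurs
in $\Omega_{3k-6}/\Omega_{3k-7}$. This proves Theorem~\ref{thmeven}.

\section{$\T_k(2^r)$ and $\T_k(4N)$}\label{power}

\begin{thm}\label{thmpower}
Let $k\ge6$ be even.
\begin{enumerate}
\item[(i)] If $\T_k(2N)$ has a maximal ideal above~$2$ of type~$t$, then
$\T_k(4N)$ has one of type at least~$t$.
\item[(ii)] Let $N\in\{1,2,4,8\}$, and suppose that $S_k(N)$ has rank $d\ge1$.
Then $\T_k(N)$ has a maximal ideal above~$2$ whose type is at least the number of
distinct $2$-adic valuations of integers in the interval $(d/2,d]$. In
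particular $\T_k(N)$ is not Gorenstein there if $d\ge3$.
\end{enumerate}
\end{thm}

The operator $U_2$ maps $S_k(4N)$ to $S_k(2N)$ and commutes with all the Hecke
operators. It is surjective, since it sends $f(q^2)$ to~$f(q)$. This proves~(i).

For~(ii), we claim that $L=L_k(N)$ has the basis $\Delta,\Delta^2,\dots,\Delta^d$.
It is enough to lift these powers to $S_k(N)$. For $N=1$, multiply them by
monomials in $E_4$ and~$E_6$. For the other levels, the form $2E_2(2z)-E_2(z)$ of
weight~$2$ is congruent to~$1$, and we use the following products of the
functions $\eta_m=\eta(mz)$.
\[
\begin{array}{c|c|c|l}
N&d&\text{cusp form}\equiv\Delta&\text{other forms}\\\hline
2&\lfloor k/4\rfloor-1&\eta_1^8\eta_2^8&\eta_2^{16}/\eta_1^8\equiv\Delta\\
4&k/2-2&\eta_2^{12}&\eta_4^8/\eta_2^4\equiv\Delta\\
8&k-3&\eta_2^4\eta_4^4&\eta_4^8/\eta_2^4\equiv\Delta,\quad
\eta_8^8/\eta_4^4\equiv\Delta^2
\end{array}
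\]
In each row, the cusp form times suitable monomials in the other forms and in
$2E_2(2z)-E_2(z)$ gives the required lifts.

Modulo~$2$, the series $\Delta$ involves only odd powers of~$q$. So every
exponent in $\Delta^i$ has the same $2$-adic valuation as~$i$. Thus $L$ is graded
by the valuation of~$i$, and the $T_\ell$ preserve this grading. We have
$U\Delta^{2i}=\Delta^i$, and $U\Delta^i=0$ for odd~$i$. So $L/UL$ has the basis
$\Delta^i$ with $d/2<i\le d$. It is a direct sum of non-zero Hecke modules, one
for each valuation which appears. All the $T_\ell$ are nilpotent on $L$
(see~\cite{NS}), so each summand supplies a functional for the system
$\lambda=0$. This proves~(ii). If $d\ge3$, the interval contains both $d-1$
and~$d$, so there are at least two summands.

\section{$\T_8(7)$ and $\T_{10}(7)$}

\begin{thm}\label{seven}
The algebras $\T_8(7)$ and $\T_{10}(7)$ are local complete intersections.
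\end{thm}

We use the following remark. If a localisation of a finite flat $\Z$-algebra at
a maximal ideal is a quotient of a regular local ring of dimension~$2$, then the
kernel is unmixed of height one. It is therefore principal, and the localisation
is a complete intersection.

Put $\theta=\sum_{a,b\in\Z}q^{a^2+ab+2b^2}$, $v=\eta_1^3\eta_7^3$ and
$t=\eta_7^4/\eta_1^4$. In both algebras write $x=T_2$ and $y=T_3$.

The forms $\theta^2v^2t^i$ with $|i|\le1$ are a basis of $S_8(7)$. Its echelon
form is
\[
q-2q^4+\cdots,\qquad q^2+q^4+\cdots,\qquad q^3+2q^4+\cdots.
\]
So $1,x,y$ is a basis of $\T_8(7)$, and $x^2-2^7=T_4=-2+x+2y$. The ring
$\Z[x,y]/(x^2-x-2y-126)$ is smooth over~$\Z$, so the remark applies.

The forms $\theta v^3t^i$ with $|i|\le2$ are a basis of $S_{10}(7)$. Its echelon
form is
\begin{align*}
&q-2q^6+25q^7-172q^8+425q^9+650q^{10}+\cdots,\\
&q^2-16q^6+11q^7+86q^8+196q^9-190q^{10}+\cdots,\\
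&q^3+7q^6+8q^7+22q^8-40q^9+101q^{10}+\cdots,\\
&q^4+2q^6+3q^7+13q^8-20q^9-62q^{10}+\cdots,\\
&q^5+q^6+q^7-6q^8+2q^9-5q^{10}+\cdots.
\end{align*}
So $T_1,\dots,T_5$ is a basis of $\T_{10}(7)$, and the coefficients of $q^n$
express $T_n$ in this basis. The identities $T_4=x^2-2^9$ and $T_6=xy$ show that
$x$ and $y$ generate the algebra. The identities $T_8=x^3-2^{10}x$,
$T_{10}=xT_5$ and $T_9=y^2-3^9$ then give
\begin{align*}
(6x-64)y+x^3-25x^2-1014x+12984&=0,\\
(x^2-2x-136)y-2x^3+68x^2+1296x-27264&=0,\\
y^2+(54-2x)y+24x^2-228x-32400&=0.
\end{align*}

Let $\m$ be a maximal ideal of odd residue characteristic~$p$. The remark
applies if one of these three polynomials has $y$-derivative outside~$\m$.
Suppose that the first two derivatives lie in~$\m$. Since
\[
9(x^2-2x-136)=(3x-32)(3x+26)-392,
\]
we get $p=7$ and $x\equiv-1$. The third relation then gives $y^2\equiv4$, and
its derivative is congruent to $2y\notin\m$.

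Modulo~$2$, the relations define the algebra
\[
\F_2[x,y]/\bigl(x^2(x+1),\,x^2y,\,y^2\bigr)\cong\F_2\times\F_2[x,y]/(x^2,y^2).
\]
This has dimension~$5$, so it equals $\T_{10}(7)/2\T_{10}(7)$. Both factors are
complete intersections, and Theorem~\ref{seven} follows.

\medskip
We can now prove Theorem~\ref{main}. The algebras in the first four rows of the
table have rank at most~$2$, so they have the form $\Z[x]/(f)$. With
Theorem~\ref{seven}, this shows that (4) implies~(3). Clearly (3) implies~(1),
and (1) implies~(2).

Suppose that (2) holds, and write $N=2^rM$ with $M$ odd. If $M>1$, then
Theorems \ref{thmeven} and~\ref{thmpower}(i) give $r=0$, and
Theorem~\ref{thmodd} gives $M\in\{3,7\}$ and $k\le10$. If $M=1$, then
Theorem~\ref{thmpower} gives $N\le4$, since $S_k(8)$ has rank at least~$5$. It
also shows that $S_k(N)$ has rank at most~$2$. These are the rows $N=1,2,4$ of
the table. So (2) implies~(4).

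Theorems \ref{thmeven} and~\ref{thmpower} also show that $\T_6(N)$ is not
Gorenstein for any even $N\ge6$.

\section{Other examples}

We first prove Theorem~\ref{growth}, by using many of the functions of
Lemma~\ref{admit} at once. By Theorem~\ref{thmpower}(i) we may assume that $N=M$
or $N=2M$, with $M$ odd.

If $M=1$, the rank $d$ is at least $k/12-2$. For real $z\ge1$ outside $[2,3)$,
the interval $(z/2,z]$ contains an odd integer. Taking $z=d/2^r$, we see that
Theorem~\ref{thmpower}(ii) gives type at least $\lfloor\log_2d\rfloor$.

If $M>1$, then by \eqref{sand1} and~\eqref{sand2} there is a $J\ge k-2$ with
\[
\Omega_{J-3}\subset L_k(N)\subset\Omega_J.
\]
The functionals which Lemma~\ref{crit} attaches to distinct values of $a\le J-3$
are independent, since each vanishes on $\Omega_{a-1}$ but not on~$\Omega_a$.

Suppose that $M\ne3,7$, and fix $\lambda_1\in\Lambda_1$. For each odd $r\ge3$
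with $3\cdot2^r\le J$, let $a_r$ be the multiple of $2^r$ such that
\[
2^{r-1}\le J-a_r<3\cdot2^{r-1}.
\]
The $a_r$ are distinct, and there are $\frac12\log_2J+O(1)$ of them. By Lemmas
\ref{admit}(i) and~\ref{crit}, each gives a functional for $\eps$ or
for~$\lambda_1$, according as $3$ does or does not divide~$a_r$. At least half of
them belong to the same system.

Suppose that $M=3$ or~$7$. For each positive multiple $r$ of~$3$ with
$14\cdot2^r\le J$, let $a'$ be the largest integer at most $J/2^r-1$ which is
congruent to $0$, $6$ or~$9$ modulo~$12$. Then $J/2^r-a'$ is less than~$7$ in
the first case and less than~$4$ in the others. By Lemma~\ref{admit}(ii) and $r$
applications of~$\Phi$, Lemma~\ref{crit} applies to $\eps$ and $a_r=2^ra'$. The
$a_r$ are distinct because $2^r\le J-a_r<7\cdot2^r$, and there are
$\frac13\log_2J+O(1)$ of them. This proves Theorem~\ref{growth}.

\medskip
We turn to Theorem~\ref{two}. Put $P_i=S_2(p^iN_0)\otimes\Z_p$ for $i=0,1,2$.
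Now let $U=U_p$, and let $Vf(q)=f(q^p)$. Then $UV=1$, $VP_i\subset P_{i+1}$ and
$UP_2\subset P_1$. Let $\n$ be a maximal ideal of the $\Z_p$-algebra generated
by the Hecke operators at the primes other than~$p$, chosen in the support
of~$P_0$. Let $m_i$ be the rank of $(P_i)_\n$, so that $m_0>0$. We show that
$\T_2(N)$ is not Gorenstein at $\m=(\n,U)$.

First, $(P_1)_\m\ne0$. Choose a non-zero $f\in P_0/pP_0$ killed by~$\n$, with
the least possible order of vanishing in~$q$. The Hecke operator at $p$ acts on
$P_0/pP_0$ as~$U$, so $Uf$ also lies in this space and is killed by~$\n$. By
minimality, $f\ne VUf$. So $f-VUf$ is a non-zero element of $P_1/pP_1$ killed
by~$\m$.

Next, $m_2\ge2m_1$. The natural map $\pi:X_0(N)\to X_0(N/p)$ has degree~$p$ and
is totally ramified at the cusp~$0$. So $\pi_*$ is surjective on first homology
with coefficients in~$\F_p$, and by duality $\pi^*$ is injective. Also
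$\pi_*\pi^*=p=0$. Both maps commute with the Hecke operators away from~$p$.
After localising at~$\n$, we have a space of dimension $2m_2$ which contains one
of dimension $2m_1$ inside the kernel of a surjection onto another. This gives
the inequality.

The Hecke-stable submodule $O=P_1+VP_1$ of $P_2$ has rank at most $2m_1-m_0$
at~$\n$, because $VP_0\subset P_1\cap VP_1$. So $(P_2/O)_\n\ne0$. Since $U$ kills
$P_2/O$, it follows that $O_\m\ne(P_2)_\m$. If the algebra were Gorenstein
at~$\m$, then $(P_2)_\m$ would be cyclic, and we would have
$O_\m\subset\m(P_2)_\m$. Applying $U$ would give
\[
(P_1)_\m=UO_\m\subset\m\,U(P_2)_\m\subset\m(P_1)_\m,
\]
contrary to Nakayama's lemma. This proves Theorem~\ref{two}. The smallest level
to which it applies is~$44$.

\medskip
The condition $J<2a$ in Lemma~\ref{crit} is what stops our method in low weight:
there is no longer room for a second functional below the highest pole. After
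Theorem~\ref{main}, any infinite family of Gorenstein Hecke algebras for
$\Gamma_0(N)$ has almost all its members in the three remaining weights.

\begin{question}
For $k=2$, $4$ or~$6$, are there infinitely many $N$ for which $\T_k(N)$ is
Gorenstein?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Agashe, K.~Ribet and W.~Stein, The modular degree, congruence
primes, and multiplicity one, in \emph{Number theory, analysis and geometry},
Springer, 2012, 19--49.

\bibitem{Beh} M.~Behrens, Congruences between modular forms given by the divided
$\beta$ family in homotopy theory, \emph{Geom. Topol.} 13 (2009), 319--357.

\bibitem{Buz} K.~Buzzard, appendix to K.~Ribet and W.~Stein, Lectures on Serre's
conjectures, in \emph{Arithmetic algebraic geometry}, IAS/Park City Math.
Ser.~9, 2001.

\bibitem{CE} F.~Calegari and M.~Emerton, The Hecke algebra $\T_k$ has large
index, \emph{Math. Res. Lett.} 11 (2004), 125--137.

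\bibitem{CG} F.~Calegari and D.~Geraghty, Modularity lifting beyond the
Taylor--Wiles method, \emph{Invent. Math.} 211 (2018), 297--433.

\bibitem{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes
elliptiques, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DS} F.~Diamond and J.~Shurman, \emph{A first course in modular forms},
Springer, 2005.

\bibitem{Edix} B.~Edixhoven, The weight in Serre's conjectures on modular forms,
\emph{Invent. Math.} 109 (1992), 563--594.

\bibitem{FJ} G.~Faltings and B.~Jordan, Crystalline cohomology and
$\GL(2,\mathbf Q)$, \emph{Israel J. Math.} 90 (1995), 1--66.

\bibitem{Gross} B.~Gross, A tameness criterion for Galois representations
associated to modular forms (mod~$p$), \emph{Duke Math. J.} 61 (1990), 445--517.

\bibitem{Ham} M.~M.~Hamidi, The multiplicity one defect and congruence--modular
exponent ratios, arXiv:2610.16092.

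\bibitem{Joch} N.~Jochnowitz, A study of the local components of the Hecke
algebra mod~$l$, \emph{Trans. Amer. Math. Soc.} 270 (1982), 253--267.

\bibitem{Katz} N.~Katz, $p$-adic properties of modular schemes and modular
forms, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves},
Princeton University Press, 1985.

\bibitem{Kil} L.~J.~P.~Kilford, Some non-Gorenstein Hecke algebras attached to
spaces of modular forms, \emph{J. Number Theory} 97 (2002), 157--164.

\bibitem{KW} L.~J.~P.~Kilford and G.~Wiese, On the failure of the Gorenstein
property for Hecke algebras of prime weight, \emph{Experiment. Math.} 17 (2008),
37--52.

\bibitem{Mazur} B.~Mazur, Modular curves and the Eisenstein ideal, \emph{Publ.
Math. IH\'ES} 47 (1977), 33--186.

\bibitem{MR} B.~Mazur and K.~Ribet, Two-dimensional representations in the
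arithmetic of modular curves, \emph{Ast\'erisque} 196--197 (1991), 215--255.

\bibitem{NS} J.-L.~Nicolas and J.-P.~Serre, Formes modulaires modulo~$2$:
l'ordre de nilpotence des op\'erateurs de Hecke, \emph{C. R. Math. Acad. Sci.
Paris} 350 (2012), 343--348.

\bibitem{Serre} J.-P.~Serre, Two letters on quaternions and modular forms
(mod~$p$), \emph{Israel J. Math.} 95 (1996), 281--299.

\bibitem{Shim} K.~Shimomura, Novikov's $\mathrm{Ext}^2$ at the prime~$2$,
\emph{Hiroshima Math. J.} 11 (1981), 499--513.

\bibitem{Velu} J.~V\'elu, Isog\'enies entre courbes elliptiques, \emph{C. R.
Acad. Sci. Paris S\'er. A} 273 (1971), 238--241.

\bibitem{WWE} P.~Wake and C.~Wang-Erickson, The Eisenstein ideal with squarefree
level, \emph{Adv. Math.} 380 (2021), 107543.

\bibitem{Wiese} G.~Wiese, Multiplicities of Galois representations of weight
one, \emph{Algebra Number Theory} 1 (2007), 67--85.

\bibitem{Wiles} A.~Wiles, Modular elliptic curves and Fermat's Last Theorem,
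\emph{Ann. of Math.} 141 (1995), 443--551.

\end{thebibliography}

\end{document}
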